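\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[left=1.4in,right=1.4in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphe}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inner}[1]{\langle #1 \rangle}

\begin{document}
\title[Scalar-mean comparison via truncated spinors]{Scalar-mean curvature comparison for iterated conical singularities via truncated spinors}
\author{Claude}
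\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scalar-mean curvature comparison theorem of Jovanovic and Wang for spin manifolds with iterated conical singularities. We solve a Dirac equation with an imaginary potential on a smooth compact domain and truncate the solution where it is large. In the limit this produces a parallel spinor. The construction needs no analysis of the Dirac operator at the singular set, and uses only that this set has zero $3$-capacity.
\end{abstract}
\maketitle

\section{Introduction}

Llarull \cite{Llarull} proved that the metric and the scalar curvature of the round sphere cannot both be increased. Goette--Semmelmann \cite{GS} extended this to models with nonnegative curvature operator, and Listing \cite{Listing} gave a scale-invariant version. For manifolds with boundary the mean curvature has to be compared as well, as proposed by Gromov \cite{Gromov}. Such results were obtained with Dirac operators by Lott \cite{Lott} and Cecchini--Zeidler \cite{CZ}.

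Jovanovic and Wang \cite{JW} carried this comparison over to manifolds with iterated asymptotically conical singularities (IACS). Near a singular point, such a space looks like the product of a ball with a cone, whose link may be singular in the same way. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{JW}}]\label{thm:main}
Let $(\hat M^n,\hat g)$ and $(M^n,g)$ be compact spin IACS manifolds with smooth boundary, whose singularities have codimension at least three. Suppose that $M$ has nonnegative curvature operator and that $\partial M$ has nonnegative second fundamental form. Let $F\colon \hat M\to M$ be an asymptotically conical map with boundary restriction $F_\partial\colon\partial\hat M\to\partial M$, and suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial\hat M=\partial M$ as Riemannian manifolds, $F_\partial$ being the identity, or
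\item $\chi(\partial M)\neq0$ and $\deg F\neq 0$.
\end{enumerate}
If $\Sc_{\hat g}\geq\norm{dF}^2F^*\Sc_g$ and $H_{\hat g}\geq\norm{dF_\partial}F_\partial^*H_g$, then
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\Sc_{\hat g}=\norm{dF}^2F^*\Sc_g$,
\item $H_{\hat g}=\norm{dF_\partial}F_\partial^*H_g$.
\end{enumerate}
In addition,
\begin{enumerate}[label=\textup{(\Roman*$'$)}]
\item if $\Ric_g>0$, then $\norm{dF}$ is a constant $a>0$, and $F$ is a Riemannian covering of the smooth strata for the metrics $a^2\hat g$ and $g$;
\item if $g$ is flat, then $\hat g$ is Ricci flat.
\end{enumerate}
\end{theorem}

As is tacit in \cite{JW}, we take $n\geq2$, the smooth strata connected and the boundaries nonempty. The condition on $F_\partial$ in (i) is also used there; without it a constant map would be a counterexample. In (I$'$) we have corrected the factor $a$ to $a^2$. The covering is one of smooth strata, where the metrics are defined, and Remark \ref{rem:branch} shows that it can branch along the singular set.

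Most of the work in \cite{JW} goes into proving that a twisted Dirac operator $D$ on $\hat M$ is self-adjoint and Fredholm. This takes a spectral gap on the links, the theory of cone operators \cite{BS}, curvature asymptotics, Hardy and Rellich theorems on the singular space, and a perturbation argument, all within an induction on the depth. A dichotomy then extends a harmonic spinor $\phi$ on the boundary to a parallel spinor. We keep the idea of extending $\phi$, and replace this analysis and the dichotomy by two steps.
\begin{enumerate}[label=(\alph*)]
\item \emph{Solving.} Let $\eta$ be a function that cuts off the singular set, and let $f$ be slightly larger than $|d\eta|$. On a smooth compact domain, the equation $D\psi=\ii f\psi$ with boundary data $\phi$ is always solvable, and Green's formula bounds $\int f|\psi|^2$.
\item \emph{Truncating.} Where $|\psi|$ is large, we rescale $\psi$ so that its length is proportional to $|\psi|^{1/2}$. A refined Kato inequality absorbs the resulting error. The cost of cutting off by $\eta$ then drops from $\int|d\eta|^2|\psi|^2$ to $\int|d\eta|^2|\psi|$, which by (a) is controlled by $\int|d\eta|^3$. In codimension at least three, this integral can be made arbitrarily small.
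\end{enumerate}

The ingredients have the following sources. The boundary condition in (a) is the MIT bag condition \cite{HMR}, which Raulot \cite{Raulot} and Hijazi--Montiel \cite{HM} used to extend spinors from the boundary. B\"ar \cite{Bar} also derives scalar-mean comparison from an index computed on the boundary alone. Potentials that shield part of a manifold appear in \cite{CZ}. Step (b) is modeled on Yau's $L^p$ Liouville argument \cite{Yau}, combined with the refined Kato inequality \cite{CGH}.

We know of no other proof of Theorem \ref{thm:main} than the one in \cite{JW}. Related results for maps to spheres use abstract cone operators \cite{CHSS,Sch}. Closer to this paper is the recent work of Bi--Zhu \cite{BZ}, Khuri--Wang--Wang \cite{KWW} and Wang--Wang--Xie \cite{WWX} on singular sets of codimension greater than $3-2/n$; see also \cite{WWXZ}. These authors treat enlargeable manifolds, the positive mass theorem, spheres and Euclidean domains. They blow up the singular set conformally and work with a weighted scalar curvature, which in \cite{WWX} is combined with a Callias operator and a refined spinor estimate. Our argument reaches the same threshold (Remark \ref{rem:capacity}) without Green's functions or a change of metric.

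Section \ref{sec:setup} constructs the cutoff functions and recalls the curvature estimate and the boundary spinor. Section \ref{sec:almost} carries out steps (a) and (b). Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, and Section \ref{sec:remarks} comments on its statement.

\section{Manifolds with iterated asymptotically conical singularities}\label{sec:setup}

\subsection{Geometric setup}
We recall what we need of the definitions in \cite[Section 5.1]{JW}. The IACS manifolds are the $\mathcal C_m$-manifolds, $m\geq0$, where a $\mathcal C_0$-manifold is a smooth Riemannian manifold. In a compact $\mathcal C_m$-manifold, each singular point is the center of a chart $U=B\times C_\varepsilon L$. Here $B$ is a Euclidean ball, and $C_\varepsilon L$ is the cone of radius $\varepsilon$ over a closed $\mathcal C_k$-manifold $L$ with $k<m$. The metric is $g_B+dr^2+r^2g_L(b)$ up to higher order terms. We use only that, for $U$ small, it is uniformly equivalent to
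\begin{equation}\label{eq:cone}
db^2+dr^2+r^2g_L .
\end{equation}
The codimension hypothesis says that $l=\dim L\geq2$. It is inherited by $L$, so $l\geq 3$ whenever $L$ has singular points. The singularities stay away from the boundary.

Let $X$ and $Y$ denote the smooth strata of $\hat M$ and $M$. They are spin manifolds with the compact boundaries $\partial\hat M$ and $\partial M$. An asymptotically conical map $F$ is continuous, satisfies $F^{-1}(Y)=X$, and is smooth on $X$. Hence $F\colon X\to Y$ is proper. In cone charts,
\begin{equation}\label{eq:map}
F(b,r,x)=\big(F_1(b),F_2(b,r),F_3(b,x)\big),\qquad \partial_rF_2\text{ bounded}.
\end{equation}
This last property will be needed only for (I$'$).

\begin{lemma}\label{lem:cutoff}
The volume of $X$ is finite. There are $\eta_j\in C_c^\infty(X,[0,1])$ such that $\int_X|d\eta_j|^3\to0$ and, on any given compact set, $\eta_j=1$ for large $j$.
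\end{lemma}
\begin{proof}
We show by induction on $m$ that the volume is finite and that there is a smooth proper function $w\colon X\to[1,\infty)$ with $w,|dw|\in L^3(X)$. If there are no singular points, take $w=1$. In a chart $U$ with $\varepsilon<1/e$, let $w_L$ be the function already constructed for the link, and put
\[
w_U=\log\log(1/r)+w_L .
\]
This function is positive and tends to infinity at every singular point of $U$. For the metric \eqref{eq:cone} the volume element is $r^l\,db\,dr\,d\mathrm{vol}_L$, so $U$ has finite volume and $w_U\in L^3$. Moreover,
\[
|dw_U|\leq\frac1{r|\log r|}+\frac{|dw_L|_{g_L}}{r}.
\]
The first term is in $L^3$ because $l\geq2$. The second vanishes unless $L$ is singular, and then it is in $L^3$ because $l\geq3$.

Choose finitely many charts, with smooth compactly supported functions $\chi_U(b,r)\geq0$, such that the sets $\{\chi_U>0\}$ cover the singular set. The $d\chi_U$ are bounded, so $w=1+\sum_U\chi_Uw_U$ completes the induction.

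Now let $\eta_j=\zeta(w-j)$, where $\zeta\colon\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $\int|d\eta_j|^3\leq C\int_{\{w\geq j\}}|dw|^3\to0$.
\end{proof}

\subsection{Dirac operator estimates}
From now on the hypotheses of Theorem \ref{thm:main} are in force. Let $S$ be the complex spinor bundle of $TX\oplus F^*TY$, with its connection $\nabla$. The two summands act on $S$ by anticommuting Clifford multiplications $\hat c$ and $c$, and $D=\sum_i\hat c(\hat e_i)\nabla_{\hat e_i}$.

Let $\hat\nu$ and $\nu$ be the inner unit normals of $\partial X$ and $\partial Y$, and let $\hat{\mathcal A}=-\nabla\hat\nu$ and $\mathcal A=-\nabla\nu$ be the shape operators. The Levi-Civita connections of the two boundaries induce a connection $\nabla^\partial$ on $S|_{\partial X}$, for which $\hat c(\hat\nu)$ and $c(\nu)$ are parallel. The spinorial Gauss formula is
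\begin{equation}\label{eq:gauss}
\nabla_Z=\nabla^\partial_Z-\tfrac12\hat c(\hat\nu)\hat c(\hat{\mathcal A}Z)-\tfrac12c(\nu)c(\mathcal AF_*Z),\qquad Z\in T\partial X .
\end{equation}
For an orthonormal frame $\hat e_1,\dots,\hat e_{n-1}$ of $\partial X$, put
\[
D^\partial=\sum_{i<n}\hat c(\hat\nu)\hat c(\hat e_i)\nabla^\partial_{\hat e_i}.
\]
This operator is formally self-adjoint. It anticommutes with $\hat c(\hat\nu)$ and commutes with $c(\nu)$.

At a point of $X$, choose orthonormal bases with $F_*\hat e_i=\mu_ie_i$ and $\mu_i\geq0$. Let $K_{ij}\geq0$ be the sectional curvature of $e_i\wedge e_j$, and define
\begin{gather*}
T=\sum_{i\neq j}\mu_i^2\mu_j^2K_{ij},\qquad q=\Sc_{\hat g}-\sqrt{T\cdot F^*\Sc_g},\\
q_\partial=H_{\hat g}-\norm{dF_\partial}F_\partial^*H_g .
\end{gather*}
The function $T$ is a full trace of the pulled back curvature tensor, so $q$ is well defined and continuous. Since $T\leq\norm{dF}^4F^*\Sc_g$, we have
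\begin{equation}\label{eq:q}
q\geq\Sc_{\hat g}-\norm{dF}^2F^*\Sc_g\geq0,\qquad q_\partial\geq0 .
\end{equation}

The next estimate is due to Goette--Semmelmann \cite{GS} and Lott \cite{Lott}. We include the proof.

\begin{proposition}\label{prop:lich}
Every compactly supported Lipschitz section $\sigma$ of $S$ with smooth boundary values satisfies
\[
\int_X|D\sigma|^2\geq\int_X\Big(|\nabla\sigma|^2+\frac q4|\sigma|^2\Big)+\int_{\partial X}\Big(\inner{D^\partial\sigma,\sigma}+\frac{q_\partial}2|\sigma|^2\Big).
\]
\end{proposition}
\begin{proof}
Approximating in $H^1$ with fixed boundary values, we may assume that $\sigma$ is smooth. Integration by parts gives
\begin{multline*}
\int_X\big(|D\sigma|^2-|\nabla\sigma|^2\big)=\int_X\inner{(D^2-\nabla^*\nabla)\sigma,\sigma}\\
+\int_{\partial X}\sum_{i<n}\inner{\hat c(\hat\nu)\hat c(\hat e_i)\nabla_{\hat e_i}\sigma,\sigma}.
\end{multline*}
Let $\{\omega_k\}$ be an orthonormal eigenbasis of the curvature operator of $g$, with eigenvalues $\lambda_k\geq0$. By the Lichnerowicz formula \cite[Theorem II.8.17]{LM},
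\[
D^2-\nabla^*\nabla=\tfrac14\Sc_{\hat g}-\tfrac12\sum_k\lambda_k\,\hat c(F^*\omega_k)\,c(\omega_k).
\]
For a $2$-form $\omega$, the operator $c(\omega)$ is skew-adjoint and $c(\omega)^2=-|\omega|^2+c(\omega\wedge\omega)$. The same holds for $\hat c$. The Bianchi identity says that $\sum_k\lambda_k\,\omega_k\wedge\omega_k=0$, and this relation is preserved by $F^*$. Therefore
\[
\sum_k\lambda_k|c(\omega_k)\sigma|^2=\tfrac12F^*\Sc_g\,|\sigma|^2,\qquad
\sum_k\lambda_k|\hat c(F^*\omega_k)\sigma|^2=\tfrac12T|\sigma|^2 .
\]
By Cauchy--Schwarz, the interior integrand is at least $\frac q4|\sigma|^2$.

On the boundary, let $e_k$ be principal directions of $\partial Y$, with principal curvatures $\kappa_k\geq0$. By \eqref{eq:gauss},
\[
\sum_{i<n}\hat c(\hat\nu)\hat c(\hat e_i)\nabla_{\hat e_i}
=D^\partial+\tfrac12H_{\hat g}-\tfrac12\sum_k\kappa_k\,\hat c(\hat\nu)\,\hat c\big((dF_\partial)^*e_k\big)\,c(\nu)\,c(e_k).
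\]
The last sum has norm at most $\norm{dF_\partial}\sum_k\kappa_k=\norm{dF_\partial}F_\partial^*H_g$.
\end{proof}

\subsection{A harmonic spinor on the boundary}
Along the boundary of any smooth domain in $X$, with inner unit normal $\hat\nu$, the endomorphism $\ii\hat c(\hat\nu)$ is a self-adjoint involution. We write $\sigma=\sigma_++\sigma_-$ for the decomposition into its $\pm1$-eigenspaces. On $\partial X$, both $D^\partial$ and $c(\nu)$ interchange these eigenspaces.

\begin{lemma}[cf.\ {\cite[Section 4]{JW}}]\label{lem:phi}
There is a smooth section $\phi\neq0$ of $S|_{\partial X}$ with $D^\partial\phi=0$ and $\phi_-=0$.
\end{lemma}
\begin{proof}
The kernel of $D^\partial$ is invariant under $\hat c(\hat\nu)$ and $c(\nu)$, so it suffices to show that it is nonzero.

In case (i), we take the two induced spin structures on the boundary to be equal, as in \cite{JW}. By Remark \ref{rem:spin} this can always be arranged. Then $(S|_{\partial X},\nabla^\partial)$ is the complexified exterior algebra bundle of $\R\oplus T\partial X$, and its section $1$ is parallel.

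In case (ii), the boundaries have even dimension. The operator $D^\partial$ consists of two copies of the Dirac operator of $\partial X$ twisted by $F_\partial^*S_{\partial Y}$, where $S_{\partial Y}=S^+_{\partial Y}\oplus S^-_{\partial Y}$ is the spinor bundle of $\partial Y$. Up to sign, $\mathrm{ch}(S^+_{\partial Y}-S^-_{\partial Y})$ is the Euler class of $\partial Y$. By the Atiyah--Singer theorem, the indices for the two twisting bundles $F_\partial^*S^\pm_{\partial Y}$ differ by
\[
\int_{\partial X}\hat A(\partial X)\,F_\partial^*\mathrm{ch}(S^+_{\partial Y}-S^-_{\partial Y})=\pm\deg F\cdot\chi(\partial M)\neq0. \qedhere
\]
\end{proof}

Fix such a $\phi$ with $\int_{\partial X}|\phi|^2=2$. We call a section $\sigma$ of $S$ \emph{admissible} if it is Lipschitz, has compact support and smooth boundary values, and $\sigma_+=\phi$ on $\partial X$. In that case
\[
\int_{\partial X}\inner{D^\partial\sigma,\sigma}=\int_{\partial X}\inner{D^\partial\sigma_-,\phi}=\int_{\partial X}\inner{\sigma_-,D^\partial\phi}=0 .
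\]
Thus Proposition \ref{prop:lich} gives, for admissible $\sigma$,
\begin{equation}\label{eq:energy}
\int_X|D\sigma|^2\geq\int_X|\nabla\sigma|^2+\frac14\int_Xq|\sigma|^2+\frac12\int_{\partial X}q_\partial|\sigma|^2 .
\end{equation}

\section{Almost harmonic spinors}\label{sec:almost}

In this section we construct admissible sections for which the left side of \eqref{eq:energy} is arbitrarily small.

\subsection{A boundary value problem on a smooth domain}
Let $N\subset X$ be a compact smooth domain and $f$ a smooth real function on $N$. The local boundary conditions $\psi_+=0$ and $\psi_-=0$ are elliptic for $D$ and adjoint to each other; see \cite{HMR} and \cite[Sections 7--8]{BB}. We use two standard consequences.
\begin{enumerate}[label=(E\arabic*)]
\item For smooth $\beta$, the problem $(D-\ii f)\psi=\beta$, $\psi_+=0$ has a smooth solution if $\beta$ is $L^2$-orthogonal to all smooth solutions of $(D+\ii f)\xi=0$, $\xi_-=0$.
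\item For smooth $\psi$ with $\psi_+=0$ and all $k\geq0$, we have $\norm{\psi}_{H^{k+1}}\leq C_k(\norm{D\psi}_{H^k}+\norm{\psi}_{L^2})$.
\end{enumerate}

\begin{lemma}\label{lem:bvp}
Suppose that $\partial N=\partial X\sqcup\Sigma$ and $f>0$. Then there is a smooth section $\psi$ on $N$ with
\[
D\psi=\ii f\psi,\qquad\psi_+=\phi\text{ on }\partial X,\qquad\psi_+=0\text{ on }\Sigma,
\]
and it satisfies
\begin{equation}\label{eq:apriori}
\int_Nf|\psi|^2\leq1,\qquad\int_{\partial X}|\psi|^2\leq4 .
\end{equation}
\end{lemma}
\begin{proof}
Green's formula $\int_N(\inner{D\psi,\psi}-\inner{\psi,D\psi})=-\int_{\partial N}\inner{\hat c(\hat\nu)\psi,\psi}$ shows that a solution of $D\psi=\pm\ii f\psi$ satisfies
\begin{equation}\label{eq:flux}
\pm2\int_Nf|\psi|^2=\int_{\partial N}\big(|\psi_+|^2-|\psi_-|^2\big).
\end{equation}
With the lower sign, this shows that the adjoint problem in (E1) has only the zero solution. Extend the boundary data to a smooth section $\Phi$ on $N$. Applying (E1) with $\beta=-(D-\ii f)\Phi$ and adding $\Phi$, we obtain $\psi$. With the upper sign, \eqref{eq:flux} reads $2\int_Nf|\psi|^2+\int_{\partial N}|\psi_-|^2=2$, which gives \eqref{eq:apriori}.
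\end{proof}

\subsection{Truncation}
The following pointwise inequality is a form of the refined Kato inequality. What matters is that $\theta<1$.

\begin{lemma}\label{lem:trunc}
Let $\psi$ be a smooth section and $\Lambda>0$. Put
\[
h=\min\big\{1,(\Lambda/|\psi|)^{1/2}\big\},\qquad\theta=\sqrt{\frac{n-1}{n+3}} .
\]
Then $h$ is locally Lipschitz, and almost everywhere
\[
|D(h\psi)|\leq\theta\,|\nabla(h\psi)|+2h|D\psi| .
\]
\end{lemma}
\begin{proof}
Write $u=|\psi|$ and $\tau=h\psi$. The function $h=(\Lambda/\max\{u,\Lambda\})^{1/2}$ is locally Lipschitz. On $\{u\leq\Lambda\}$ we have $dh=0$ almost everywhere, and the inequality is clear.

At a point where $u>\Lambda$, put $t=u|dh|=\frac12h|du|$, so that
\begin{equation}\label{eq:Dtau}
|D\tau|\leq t+h|D\psi| .
\end{equation}
Choose an orthonormal basis with $du(\hat e_i)=0$ for $i\geq2$, and write $\nabla_i=\nabla_{\hat e_i}$. Since $|\tau|=(\Lambda u)^{1/2}$ nearby, we have $t=\big|d|\tau|\big|\leq|\nabla_1\tau|$. For $i\geq2$ we have $\nabla_i\tau=h\nabla_i\psi$, so the definition of $D$ gives
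\[
2t=h|du|\leq h|\nabla_1\psi|\leq h|D\psi|+\sum_{i\geq2}|\nabla_i\tau| .
\]
Adding $\frac2{n-1}$ times this inequality to the previous one and using Cauchy--Schwarz, we get
\begin{align*}
\frac{n+3}{n-1}\,t&\leq|\nabla_1\tau|+\frac2{n-1}\sum_{i\geq2}|\nabla_i\tau|+\frac{2h}{n-1}|D\psi|\\
&\leq\sqrt{\frac{n+3}{n-1}}\;|\nabla\tau|+\frac{2h}{n-1}|D\psi| .
\end{align*}
Hence $t\leq\theta|\nabla\tau|+h|D\psi|$, and \eqref{eq:Dtau} finishes the proof.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:almost}
For every $\delta>0$ there is an admissible section $\sigma$ with
\[
\norm{D\sigma}_{L^2(X)}\leq\frac{4\sqrt{2\delta}}{1-\theta},\qquad\int_{\partial X}|\sigma|^2\leq4 .
\]
\end{proposition}
\begin{proof}
Fix a compact collar $K$ of $\partial X$, and let $\eta$ be any of the functions of Lemma \ref{lem:cutoff} that equals $1$ on $K$. Let $N$ be a compact smooth domain that is a neighborhood of the support of $\eta$ in $X$. Let $\psi$ be the solution given by Lemma \ref{lem:bvp} for
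\[
f=\sqrt{\delta^2+|d\eta|^2}.
\]

On $K$ we have $D\psi=\ii\delta\psi$, and $\int_K|\psi|^2\leq1/\delta$ by \eqref{eq:apriori}. Let $\Phi$ be a fixed extension of $\phi$ to $K$. Apply (E2) on $K$, successively for $k=0,\dots,n$, to $\psi-\Phi$ multiplied by nested cutoff functions equal to $1$ near $\partial X$. By the Sobolev embedding,
\[
\max_{\partial X}|\psi|\leq\Lambda ,
\]
where $\Lambda$ depends on $K$, $\phi$ and $\delta$, but \emph{not on $\eta$ or $N$}. We may therefore choose $\eta$ so that
\begin{equation}\label{eq:choice}
\Lambda\Big(\int_X|d\eta|^3\Big)^{1/2}\leq\delta .
\end{equation}

Let $h$ be as in Lemma \ref{lem:trunc} for this $\Lambda$. Put $u=|\psi|$ and $\sigma=\eta h\psi$, extended by zero outside $N$. On $\partial X$ we have $\eta=h=1$. So $\sigma$ is admissible and $\int_{\partial X}|\sigma|^2\leq4$. Since $|D\psi|=fu$ and $|d\eta|\leq f$, Lemma \ref{lem:trunc} gives
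\[
|D\sigma|\leq\eta|D(h\psi)|+fhu\leq\theta\eta|\nabla(h\psi)|+3fhu\leq\theta|\nabla\sigma|+4fhu .
\]
By \eqref{eq:q} and \eqref{eq:energy}, $\norm{\nabla\sigma}_{L^2}\leq\norm{D\sigma}_{L^2}$. Hence
\[
(1-\theta)\norm{D\sigma}_{L^2(X)}\leq4\norm{fhu}_{L^2(N)} .
\]
Finally, $h^2u^2\leq\min\{u^2,\Lambda u\}$. By Cauchy--Schwarz, \eqref{eq:apriori} and \eqref{eq:choice},
\begin{align*}
\int_Nf^2h^2u^2&\leq\delta^2\int_Nu^2+\Lambda\int_N|d\eta|^2u\\
&\leq\delta\int_Nfu^2+\Lambda\Big(\int_Nfu^2\Big)^{1/2}\Big(\int_N|d\eta|^3\Big)^{1/2}\leq2\delta . \qedhere
\end{align*}
\end{proof}

\section{Scalar-mean curvature comparison for IACS manifolds}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Statements (I) and (II).}
Let $\sigma_j$ be the sections of Proposition \ref{prop:almost} for $\delta=1/j$. All three terms on the right side of \eqref{eq:energy} tend to zero along this sequence. On a connected compact smooth domain $N\supset\partial X$, the Poincar\'e inequality for the function $|\sigma_j|$ gives
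\[
\norm{\sigma_j}_{L^2(N)}\leq C_N\big(\norm{\nabla\sigma_j}_{L^2(N)}+\norm{\sigma_j}_{L^2(\partial X)}\big).
\]
Such domains exhaust $X$. Hence a subsequence converges weakly in $H^1_{\mathrm{loc}}(X)$, and strongly in $L^2_{\mathrm{loc}}(X)$ and $L^2(\partial X)$, to a section $\sigma$ with
\[
\nabla\sigma=0,\qquad\sigma_+=\phi,\qquad\int_Xq|\sigma|^2=\int_{\partial X}q_\partial|\sigma|^2=0 .
\]
Being parallel and nonzero, $\sigma$ is smooth and vanishes nowhere. Therefore $q=0$ and $q_\partial=0$. By \eqref{eq:q}, this proves (I) and (II).

\smallskip
The two rigidity statements now follow along the lines of \cite[Section 4]{JW}.

\smallskip
\textbf{Statement (II$'$).}
If $g$ is flat, the curvature $R^S$ of $S$ comes from $TX$ alone. Since $\sigma$ is parallel, the Bianchi identity gives, for every tangent vector $Z$,
\[
0=\sum_i\hat c(\hat e_i)R^S(\hat e_i,Z)\sigma=\tfrac12\hat c(\Ric_{\hat g}Z)\sigma .
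\]
As $\sigma$ vanishes nowhere, $\Ric_{\hat g}=0$.

\smallskip
\textbf{Statement (I$'$).}
Let $\Ric_g>0$ and put $a=\norm{dF}$. From $q=0$, (I) and $\Sc_g>0$ we get $T=a^4F^*\Sc_g$, that is,
\[
\sum_{i\neq j}(a^4-\mu_i^2\mu_j^2)K_{ij}=0 .
\]
All terms are nonnegative, and for each $i$ some $K_{ij}$ is positive. So every $\mu_i$ equals $a$, and $F^*g=a^2\hat g$. In particular, $a^2$ is smooth. It is also bounded, because in a cone chart $a=|F_*\partial_r|/|\partial_r|$, which is bounded by \eqref{eq:cone} and \eqref{eq:map}.

Where $a>0$, the formulas for a conformal change of metric read
\begin{align*}
a^2F^*\Sc_g&=\Sc_{\hat g}-(n-1)\big(2\Delta\log a+(n-2)|d\log a|^2\big),\\
a\,F_\partial^*H_g&=H_{\hat g}-(n-1)\,\partial_{\hat\nu}\log a .
\end{align*}
By (I) and (II), the smooth bounded function $\rho=a^{2n}$ satisfies
\[
\Delta\rho=n(3n+2)\rho\,|d\log a|^2\geq0,\qquad\partial_{\hat\nu}\rho=0\text{ on }\partial X
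\]
there. The relations $\Delta\rho\geq0$ and $\partial_{\hat\nu}\rho=0$ also hold at the zeros of $a$, since $\rho=(a^2)^n$ and $n\geq2$. Multiplying by $\eta_j^2\rho$ and integrating by parts, we obtain from Lemma \ref{lem:cutoff}
\[
\int_X\eta_j^2|d\rho|^2\leq4\int_X\rho^2|d\eta_j|^2\leq4\sup\rho^2\cdot\mathrm{vol}(X)^{1/3}\norm{d\eta_j}_{L^3}^2\longrightarrow0 .
\]
So $a$ is constant, and it is positive because $F$ is not constant. Thus $F\colon(X,a^2\hat g)\to(Y,g)$ is a proper local isometry that maps boundary to boundary. It is therefore a Riemannian covering.
\end{proof}

\section{Remarks on the main theorem}\label{sec:remarks}

\begin{remark}\label{rem:spin}
In case (i), the spin structures on the common boundary $\Sigma$ can always be made to agree. Orient $X$ and $Y$ so that $\deg F=1$. The two induced spin structures then differ by a class $\alpha\in H^1(\Sigma;\Z_2)$. The manifold $W=X\cup_\Sigma Y$ is orientable, and $w_2(W)$ is the Mayer--Vietoris coboundary of $\alpha$. The map $G=F\cup\mathrm{id}\colon W\to Y$ is proper. For $x\in H_c^{n-2}(Y;\Z_2)$, Wu's formula gives
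\[
\inner{\alpha\smile x|_\Sigma,[\Sigma]}=\inner{w_2(W)\smile G^*x,[W]}=\inner{G^*\mathrm{Sq}^2x,[W]}=0,
\]
since $H^n_c(Y;\Z_2)=0$. By Lefschetz duality, $\alpha$ extends to a class on $Y$. We change the spin structure of $Y$ by this class.
\end{remark}

\begin{remark}\label{rem:branch}
The covering in (I$'$) can branch along the singular set. Give $\sphe^6$ the metric
\[
dt^2+p(t)^2g_{\sphe^3}+\sin^2t\;g_{\sphe^2},\qquad0\leq t\leq\pi/2,
\]
where $p$ is smooth, concave, constant near $0$, and equal to $\cos t$ near $\pi/2$. This metric has nonnegative curvature operator and positive Ricci curvature. Let $\hat M$ be its product with a round $5$-dimensional hemisphere. Let $\gamma$ act by the antipodal map on $\sphe^2$ and by reflection in the pole on the hemisphere. Its fixed set is an interior $3$-sphere, which we declare to be the singular stratum of $\hat M$. Since the codimension is $8$, the involution $\gamma$ lifts to an involution of the spin structure. Hence $M=\hat M/\gamma$ is a spin IACS manifold with link $\R P^7$, and its boundary is totally geodesic with $\chi(\partial M)=2$. The quotient map has degree two, satisfies the hypotheses of Theorem \ref{thm:main}, and is branched.
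\end{remark}

\begin{remark}\label{rem:capacity}
The proof of (I), (II) and (II$'$) applies to any smooth proper map $F\colon X\to Y$ of connected spin manifolds with compact boundary, under the same curvature and boundary hypotheses, as long as $X$ has cutoff functions as in Lemma \ref{lem:cutoff}. It even suffices that $\int|d\eta_j|^s\to0$ for some $s>3-2/n$. Indeed, put $\gamma=1/(s-1)$ and $h=\min\{1,(\Lambda/u)^\gamma\}$. The proof of Lemma \ref{lem:trunc} goes through, with another constant in place of $2$ and with
\[
\theta=\gamma\Big((1-\gamma)^2+\frac1{n-1}\Big)^{-1/2}.
\]
This is less than $1$ exactly when $s>3-2/n$. In Proposition \ref{prop:almost}, H\"older's inequality and \eqref{eq:apriori} then give $\int|d\eta|^2h^2u^2\leq\Lambda^{2\gamma}(\int|d\eta|^s)^\gamma$. The threshold is the one found in \cite{BZ,KWW,WWX}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar} C.~B\"ar, \emph{Dirac eigenvalues and the hyperspherical radius}, arXiv:2407.21704.

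\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17} (2012), 1--78.

\bibitem{BZ} Y.~Bi and J.~Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

\bibitem{BS} J.~Br\"uning and R.~Seeley, \emph{An index theorem for first order regular singular operators}, Amer. J. Math. \textbf{110} (1988), 659--714.

\bibitem{CGH} D.~Calderbank, P.~Gauduchon, and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem{CHSS} S.~Cecchini, B.~Hanke, T.~Schick, and L.~Sch\"onlinner, \emph{Abstract cone operators and Lipschitz rigidity for scalar curvature on singular manifolds}, arXiv:2505.14054.

\bibitem{CZ} S.~Cecchini and R.~Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024), 1167--1212.

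\bibitem{GS} S.~Goette and U.~Semmelmann, \emph{Scalar curvature estimates for compact symmetric spaces}, Differential Geom. Appl. \textbf{16} (2002), 65--78.

\bibitem{Gromov} M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HM} O.~Hijazi and S.~Montiel, \emph{A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type}, Asian J. Math. \textbf{18} (2014), 489--506.

\bibitem{HMR} O.~Hijazi, S.~Montiel, and A.~Rold\'an, \emph{Eigenvalue boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002), 375--390.

\bibitem{JW} M.~Jovanovic and Jinmin Wang, \emph{A scalar-mean curvature comparison theorem for manifolds with iterated conical singularities}, arXiv:2506.24059.

\bibitem{KWW} M.~Khuri, Jian Wang, and Jinmin Wang, \emph{Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities}, arXiv:2606.23529.

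\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Listing} M.~Listing, \emph{Scalar curvature on compact symmetric spaces}, arXiv:1007.1832.

\bibitem{Llarull} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem{Lott} J.~Lott, \emph{Index theory for scalar curvature on manifolds with boundary}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4451--4459.

\bibitem{Raulot} S.~Raulot, \emph{The Dirac operator on untrapped surfaces}, Comm. Math. Phys. \textbf{318} (2013), 411--427.

\bibitem{Sch} L.~Sch\"onlinner, \emph{Lipschitz rigidity for scalar curvature on singular manifolds in odd dimensions}, arXiv:2605.00151.

\bibitem{WWXZ} G.~Wang, Jinmin Wang, Z.~Xie, and B.~Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\bibitem{WWX} Jian Wang, Jinmin Wang, and Z.~Xie, \emph{$L^\infty$-metrics on tori and Schoen's conjecture}, arXiv:2606.21325.

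\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\end{thebibliography}
\end{document}
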